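\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\mathcal O}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\Tran}{\mathrm{Tran}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\e}{\mathrm e}

\begin{document}

\title[Equidistribution in nilpotent Polish groups]{Equidistribution and orbit closures in nilpotent Polish groups of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a compact homogeneous space of a nilpotent Polish group, every orbit closure of every subgroup is minimal and uniquely ergodic, and polynomial orbits are well-distributed. To do so, we prove that minimal systems of finite order are uniquely ergodic for every acting group. The orbit closures are homogeneous, in any step, under a Lie condition. Without it they need not be, even in step $2$, so a theorem of Ackelsberg and Jamneshan requires an extra hypothesis. Homogeneity is restored in an extension: every minimal $\Z^\omega$-system of order $k$ is a factor of a minimal translational system of degree $k$.
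\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A theorem of Ratner type \cite{ratner} makes two assertions about an orbit: it is equidistributed in its closure, and that closure is homogeneous. Ackelsberg and Jamneshan \cite[Theorem 1.5]{aj} stated both for countable abelian groups acting on quotients of $2$-step nilpotent locally compact groups. We study the two assertions for nilpotent Polish groups of any step, and devote one part of the paper to each.

The first assertion turns out to need no further hypothesis. The second fails in general, even in the setting of \cite{aj}, and we prove two theorems that replace it.

\subsection{Equidistribution in nilpotent Polish groups}

We write $\T=\mathbb R/\Z$, $\e(t)=e^{2\pi it}$, $\Z^\omega=\bigoplus_{n\in\N}\Z$, and $X^{[n]}=X^{\{0,1\}^n}$.

\begin{definition}
Let $\Gamma$ be a group.
\begin{itemize}
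\item A \emph{$\Gamma$-system} is a compact metrizable space on which $\Gamma$ acts by homeomorphisms. The orbit closure of $x$ is denoted by $\O(x)$.
\item A \emph{nilpotent homogeneous space} is a compact quotient $G/\Lambda$ of a nilpotent Polish group $G$ by a closed subgroup $\Lambda$.
\item A \emph{central series} is a chain of closed subgroups $G=G_1\ge\dots\ge G_{s+1}=\{1\}$ with $[G,G_i]\le G_{i+1}$. It is a \emph{filtration of degree $s$} if $[G_i,G_j]\le G_{i+j}$ for all $i,j$. It is \emph{compatible} with $\Lambda$ if every $G_i\Lambda$ is closed.
\item A \emph{translational $\Gamma$-system of degree $s$} is a nilpotent homogeneous space with a compatible filtration of degree $s$, on which $\Gamma$ acts through a homomorphism to $G$. We call it \emph{locally compact} if $G$ is locally compact and $\Lambda$ is discrete.
\end{itemize}
\end{definition}

The systems of \cite{aj} are the locally compact ones. For them, compatibility is equivalent to each $G_i\cap\Lambda$ being cocompact in $G_i$.

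Following Leibman \cite{leibman-poly}, a map $g\colon\Gamma\to G$ is \emph{polynomial of degree at most $d$} if any $d+1$ of the operators $D_hg(\gamma)=g(\gamma)^{-1}g(\gamma h)$, applied in succession, send it to the constant $1$. A family $(x_\gamma)_{\gamma\in\Gamma}$ is \emph{well-distributed} for a measure $\mu$ if its empirical measures converge to $\mu$ along every left F{\o}lner sequence.

\begin{theorem}\label{thm:equi}
Let $X=G/\Lambda$ be a nilpotent homogeneous space, and let $x\in X$.
\begin{enumerate}
\item[(i)] For every subgroup $\Gamma\le G$, the orbit closure $\O(x)$ is minimal and uniquely ergodic.
\item[(ii)] If $\Gamma$ is a countable nilpotent group and $g\colon\Gamma\to G$ is polynomial, then $(g(\gamma)x)_{\gamma\in\Gamma}$ is well-distributed for a probability measure whose support is $\overline{g(\Gamma)x}$.
\end{enumerate}
\end{theorem}

For nilmanifolds, results of this kind are due to Parry \cite{parry}, Lesigne \cite{lesigne} and Leibman \cite{leibman}. The closest earlier result is that of Ackelsberg, Jamneshan and Shalom \cite{ajs}, who proved (i) for translational systems of any degree over countable abelian groups.

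Theorem \ref{thm:equi} needs neither commutativity of $\Gamma$ nor a compatible filtration. The second point matters: in the appendix we exhibit a lattice in a $3$-step locally compact group that has no compatible filtration, which answers a question in \cite[Remark 1.3]{aj}.

We deduce Theorem \ref{thm:equi} from a statement about dynamical cubes.

\begin{definition}
Let $\HK^n(\Gamma)\le\Gamma^{[n]}$ be generated by the maps $\omega\mapsto\gamma$ and $\omega\mapsto\gamma^{\omega_i}$, for $\gamma\in\Gamma$ and $1\le i\le n$. The set of \emph{$n$-cubes} of a $\Gamma$-system $X$ is
\[
Q^n(X)=\overline{\{(c(\omega)x)_\omega: c\in\HK^n(\Gamma),\ x\in X\}}.
\]
The system has \emph{order at most $k$} if any two $(k+1)$-cubes that agree at all vertices but one are equal.
\end{definition}

The set $Q^n(X)$ is invariant under the symmetries of $\{0,1\}^n$, so it suffices to test one vertex. For minimal systems this is the notion of order of Glasner, Gutman and Ye \cite{ggy}.

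\begin{theorem}\label{thm:ue}
For every group $\Gamma$, every minimal $\Gamma$-system of finite order is uniquely ergodic.
\end{theorem}

This answers \cite[Question 10.3]{ggy}. The case of countable abelian groups is the main dynamical theorem of \cite{ajs}. It is proved there through a representation theorem from \cite{cgs} and a Wiener--Wintner theorem. Our proof uses neither.

\subsection{Homogeneity of orbit closures}

According to \cite[Theorem 1.5]{aj}, every orbit closure in a locally compact translational system of degree $2$ over a countable abelian group has the form $Hx$ for a closed subgroup $H\le G$. The first question in \cite[\S1]{ajs} asks whether this holds for translational $\Z^\omega$-systems of every degree. The following example contradicts the former and answers the latter in the negative.

\begin{example}\label{ex:parabola}
Let $K$ be a compact metrizable abelian group, and let $G\cong K^2\rtimes\Z$ be the locally compact group of maps
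\begin{equation}\label{eq:affine}
(z,w)\mapsto(z+u,\ w+mz+v),\qquad u,v\in K,\ m\in\Z,
\end{equation}
of $K^2$. The stabilizer $\Lambda\cong\Z$ of the origin is a lattice. The compact central subgroup $G_2=\{u=0,\ m=0\}$ contains $[G,G]$. Thus each $T\in G$ makes $K^2$ a locally compact translational $\Z$-system of degree $2$.

Take for $K$ the $3$-adic integers, and let $T(z,w)=(z+1,w+z)$. Then $\O(0,0)=\{(z,\binom z2):z\in K\}$ is uncountable. The map \eqref{eq:affine} preserves this set only if $u=m$ and $v=\binom m2$. Hence no subgroup of $G$ has $\O(0,0)$ as an orbit.
\end{example}

The step of \cite{aj} that fails is Reduction 2. It passes to an inverse limit of stabilizers $H_n$, but the maps $H_{n+1}\to H_n$ need not be onto, and the limit need not act transitively. The unique ergodicity theorem of \cite{aj} does not use this step, and the sumset theorem of \cite{aj} is contained in the results of \cite{ajs}.

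To state a correct version, we attach to a central series the groups
\[
A_i=\overline{G_i\Lambda}\big/\overline{G_{i+1}\Lambda}\qquad(1\le i\le s).
\]
They are compact and abelian by Lemma \ref{lem:tower}.

\begin{theorem}\label{thm:hom}
Let $G/\Lambda$ be a nilpotent homogeneous space. Suppose that $G$ has a central series such that, for each $i\le s$, at least one of $A_i$ and $G/G_i$ is a Lie group. Then for every subgroup $\Gamma\le G$ and every $x\in G/\Lambda$ there is a closed subgroup $H$ with $\Gamma\le H\le G$ and $\O(x)=Hx$. The $\Gamma$-invariant probability measure on $\O(x)$ is the unique $H$-invariant one.
\end{theorem}

The condition is automatic for $i=1$. The theorem therefore covers the case where $A_2,\dots,A_s$ are Lie groups and $A_1$ is arbitrary; for $s=2$ this includes the case treated in \cite[\S6]{aj}. It also covers every $G$ that is a Lie group modulo its center.

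Our next result shows that the Lie condition on $A_2$ cannot be weakened, and that replacing $G$ by another group does not help.

\begin{theorem}\label{thm:counter}
\leavevmode
\begin{enumerate}
\item[(i)] Let $A$ be any compact metrizable abelian group that is not a Lie group. There is a locally compact translational system of degree $2$ over a countable abelian group, with $A_2\cong A$, in which some orbit closure is not an orbit of a subgroup of $G$.
\item[(ii)] There is an orbit closure $(Y,T)$ in a locally compact translational $\Z$-system of degree $2$ such that no nilpotent group of homeomorphisms of $Y$ containing $T$ is transitive. In particular, $(Y,T)$ is not isomorphic to a translational system of any degree.
\end{enumerate}
\end{theorem}

Part (ii) is akin to Rudolph's example \cite{rudolph} of a system of order $2$ that is not a homogeneous $2$-step system.

The question in \cite{ajs} was motivated by a consequence of a positive answer: minimal $\Z^\omega$-systems of finite order would be factors of inverse limits of minimal translational systems. We prove that this consequence holds nonetheless, and that no inverse limit is needed.

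\begin{theorem}\label{thm:cover}
Let $\Gamma$ be $\Z^d$ or $\Z^\omega$. Every minimal $\Gamma$-system of order at most $k$ is a factor of a minimal translational $\Gamma$-system of degree $k$.
\end{theorem}

Every countable abelian group is a quotient of $\Z^\omega$, and we shall see that nilpotent homogeneous spaces have finite order. So each of their orbit closures under a countable abelian group is, as a $\Z^\omega$-system, a factor of a homogeneous one. As observed in \cite{ajs}, such a theorem also passes to Host--Kra factors through the topological models of \cite{cs}.

For earlier representations by translational systems, see \cite{jst} for order $2$ and \cite{jst2} for groups of bounded exponent. We do not claim that the group $G$ in Theorem \ref{thm:cover} is locally compact, or that the given system is itself an inverse limit of translational systems.

\part{Proof of the equidistribution results}

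Section \ref{sec:cubes} sets up a notion of degree for maps on discrete cubes. In Section \ref{sec:ue} we prove Theorem \ref{thm:ue}. The idea is to build measures on cubes whose marginals are different invariant measures, and to compare them in a system of lower order. In Section \ref{sec:order} we show that nilpotent homogeneous spaces have finite order. Without compatibility, a limit of Host--Kra cubes need not be a Host--Kra cube, but it still has bounded degree, and this suffices.

\section{Maps on discrete cubes}\label{sec:cubes}

Identify the vertices of $\{0,1\}^n$ with subsets of $\{1,\dots,n\}$, and put $\omega^S=\prod_{i\in S}\omega_i$. A map $c$ from $\{0,1\}^n$ to a group $G$ has a unique expansion
\[
c(\omega)=\prod_S g_S^{\,\omega^S},
\]
with the product taken in colexicographic order. Indeed, write $c(\omega',\omega_n)=c(\omega',0)\big(c(\omega',0)^{-1}c(\omega',1)\big)^{\omega_n}$ and use induction on $n$.

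The \emph{coefficient} $g_S$ is a word in the values $c(\omega)$ with $\omega\subseteq S$. Hence coefficients depend continuously on $c$ and commute with homomorphisms. They all lie in a given subgroup if and only if the values do. The \emph{degree} $\deg c$ is the largest $|S|$ with $g_S\neq1$.

For a map $a$ into an abelian group, put $\partial a=\sum_\omega(-1)^{|\omega|}a(\omega)$. Then $\deg a\le j$ if and only if $\partial$ vanishes on the restriction of $a$ to every $(j+1)$-dimensional face. A map of degree at most $j$ is determined by its values at the vertices with $|\omega|\le j$, and these values are arbitrary.

\begin{lemma}\label{lem:degree}
If $G$ is $s$-step nilpotent and $d\ge1$, then any product of maps of degree at most $d$ and their inverses has degree at most $sd$.
\end{lemma}

\begin{proof}
Let $H_0=G$, and for $i\ge1$ let $H_i$ be the $\lceil i/d\rceil$-th term of the lower central series. Then $[H_i,H_j]\le H_{i+j}$. The maps with $g_S\in H_{|S|}$ for all $S$ therefore form a group, namely the Host--Kra cube group of $(H_i)$; see \cite[\S2.2]{candela}. Finally, $H_d=G$ and $H_{sd+1}=\{1\}$.
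\end{proof}

\section{Minimal systems of finite order are uniquely ergodic}\label{sec:ue}

\subsection{Structure of systems of finite order}

\begin{lemma}\label{lem:basic}
Let $X$ be a $\Gamma$-system of order at most $k$.
\begin{enumerate}
\item[(a)] The action factors through a $k$-step nilpotent group.
\item[(b)] Every orbit closure is minimal and has order at most $k$.
\item[(c)] $X^m$ has order at most $k$ under any subgroup of $\Gamma^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The iterated commutator of the maps $\omega\mapsto\gamma_i^{\omega_i}$, $1\le i\le k+1$, is trivial except at the top vertex. Apply it to a constant cube. It follows that the iterated commutator of $\gamma_1,\dots,\gamma_{k+1}$ fixes every point.

(b) Let $x\in X$, and let $u$ be a minimal idempotent of the enveloping semigroup, so that $ux$ lies in a minimal set. Applying $u$ on a face $\{\omega_i=1\}$ preserves $Q^{k+1}(X)$. Doing this for every $i$ turns the constant cube $x$ into $(x,ux,\dots,ux)$. Comparison with the constant cube $ux$ gives $x=ux$. Cubes of a subsystem are cubes of $X$, which gives the bound on the order.

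(c) The coordinate projections send cubes to cubes.
\end{proof}

We use the following combination of \cite[Theorem 7.14]{ggy} with the weak structure theorem for nilspaces \cite{acs}, \cite[Theorem 5.4]{gmv1}.

\begin{theorem}\label{thm:weak}
Let $X$ be a minimal $\Gamma$-system of order at most $k$. With the cubes $Q^n(X)$, it is a compact ergodic nilspace of degree at most $k$. For $0\le i\le k$, the condition $(x,\dots,x,x')\in Q^{i+1}(X)$ defines a closed invariant equivalence relation, and the quotient $X_i$ has order at most $i$. Here $X_0$ is a point and $X_k=X$.

For $i\ge1$, a compact metrizable abelian group $K_i$ acts freely and continuously on $X_i$, with quotient $X_{i-1}$. For $q\in Q^n(X_i)$ and $a\in K_i^{[n]}$,
\begin{equation}\label{eq:fibre}
q+a\in Q^n(X_i)\iff\deg a\le i.
\end{equation}
\end{theorem}

The action of $K_i$ commutes with $\Gamma$. To see this, write $\gamma(x+a)=\gamma x+a'$, and apply $\gamma^{\omega_{i+1}}$ to the $(i+1)$-cubes $x$ and $x+\omega_1\cdots\omega_i\,a$. The resulting cubes differ by a map whose top coefficient is $a'-a$. By \eqref{eq:fibre}, $a'=a$.

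\subsection{Measures on cubes with prescribed marginals}

\begin{lemma}\label{lem:marginals}
Let $\Gamma$ be nilpotent, and let $\mu_0,\mu$ be invariant probability measures on a minimal $\Gamma$-system $X$. There is an $\HK^n(\Gamma)$-invariant probability measure on $Q^n(X)$ with marginal $\mu_0$ at the vertex $0$ and marginal $\mu$ at every other vertex.
\end{lemma}

\begin{proof}
Fix $x\in X$, a finite set $\mathcal F\subset C(X)$ and $\eps>0$. Call two measures close if their integrals of each function in $\mathcal F$ differ by less than $\eps$. Since $\Gamma x$ is dense, every probability measure on $X$ is a weak* limit of laws of $\gamma x$, where $\gamma$ is a random element of $\Gamma$ with finitely many values.

We choose independent random elements $\gamma_0,\dots,\gamma_n$ of this kind, one after another. Choose $\gamma_0$ so that the law of $\gamma_0x$ is close to $\mu_0$. Given $\gamma_0,\dots,\gamma_{j-1}$, the products $\gamma_0\gamma_1^{\omega_1}\cdots\gamma_{j-1}^{\omega_{j-1}}$ take finitely many values $\eta$. Since $\eta_*\mu=\mu$, we can choose $\gamma_j$ so that the law of $\eta\gamma_jx$ is close to $\mu$ for all these $\eta$.

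The random cube $(\gamma_0\gamma_1^{\omega_1}\cdots\gamma_n^{\omega_n}x)_\omega$ has marginal close to $\mu_0$ at $0$. At $\omega\ne0$ its marginal is close to $\mu$, as one sees from the largest $j$ with $\omega_j=1$.

By compactness, some probability measure on $Q^n(X)$ has exactly the required marginals. The set of all such measures is compact, convex and $\HK^n(\Gamma)$-invariant. This group is nilpotent, hence amenable, so it fixes one of them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ue}}

We argue by induction on the order $k$, for all groups at once. A minimal system of order $0$ is a point. Let $X$ be minimal of order at most $k\ge1$. By Lemma \ref{lem:basic}(a) we may assume that $\Gamma$ is nilpotent, so invariant measures exist.

Put $n=k+1$, $K=K_k$ and $X'=X_{k-1}$. The set $Q^n(X')$ is an orbit closure of $\HK^n(\Gamma)$ in $(X')^{[n]}$. By Lemma \ref{lem:basic}(b),(c) and the induction hypothesis, it is uniquely ergodic. So is $X'$.

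Let $\mu$ be an ergodic measure on $X$. It suffices to show that $\mu$ is $K$-invariant, for then it is determined by its image on $X'$. Say that $f\in C(X)$ has \emph{frequency} $\chi$, where $\chi\colon K\to\T$ is a character, if $f(x+a)=\e(\chi(a))f(x)$ for all $a\in K$. Such functions span a dense subspace of $C(X)$. It is therefore enough to prove that if $f$ has frequency $\chi$ and $\int f\,d\mu=1$, then $\chi=0$.

By the mean ergodic theorem, there are convex combinations $f_m$ of $\Gamma$-translates of $f$ with $f_m\to1$ in $L^2(\mu)$. They are continuous, uniformly bounded and of frequency $\chi$. Fix $b\in K$, and let $\mu_b$ be the translate of $\mu$ by $b$. Then $\mu_b$ is $\Gamma$-invariant and $f_m\to\e(\chi(b))$ in $L^2(\mu_b)$. Define
\[
F_m(q)=\prod_{|\omega|\text{ even}}f_m(q(\omega))\prod_{|\omega|\text{ odd}}\overline{f_m(q(\omega))},\qquad q\in Q^n(X).
\]
By \eqref{eq:fibre}, two cubes with the same image in $Q^n(X')$ differ by a map $a$ with $\partial a=0$. Hence $F_m$ descends to a continuous function on $Q^n(X')$. It therefore has the same integral against all $\HK^n(\Gamma)$-invariant probability measures on $Q^n(X)$.

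Let $\lambda$ and $\lambda_b$ be the measures given by Lemma \ref{lem:marginals} for $\mu_0=\mu$ and for $\mu_0=\mu_b$. From their marginals we obtain
\[
1=\lim_{m\to\infty}\int F_m\,d\lambda=\lim_{m\to\infty}\int F_m\,d\lambda_b=\e(\chi(b)).
\]
As $b$ was arbitrary, $\chi=0$. \qed

\section{Nilpotent homogeneous spaces have finite order}\label{sec:order}

Let $X=G/\Lambda$ be a nilpotent homogeneous space with a central series $G_1\ge\dots\ge G_{s+1}=\{1\}$. Put $M_i=\overline{G_{i+1}\Lambda}$, so that $M_0=G$ and $M_s=\Lambda$.

\begin{lemma}\label{lem:tower}
The group $M_i$ is normal in $M_{i-1}$, and $A_i=M_{i-1}/M_i$ is compact and abelian. Right multiplication gives a free action of $A_i$ on $G/M_i$, which commutes with $G$ and has quotient $G/M_{i-1}$. Each element of $G_i$ acts on $G/M_i$ as an element of $A_i$.
\end{lemma}

\begin{proof}
Since $[G_i,G]\le G_{i+1}$, both $G_i$ and $\Lambda$ normalize $G_{i+1}\Lambda$. Hence $M_{i-1}$ normalizes $M_i$. The quotient is closed in the compact space $G/M_i$, and the image of $G_i$ is a dense abelian subgroup of it. Finally, $ghM_i=hgM_i$ for $g\in G_i$ and $h\in G$.
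\end{proof}

Let $R^n_d\subseteq X^{[n]}$ be the closure of $\{c\Lambda:c\in G^{[n]},\ \deg c\le d\}$, where $d\ge1$.

\begin{proposition}\label{prop:unique}
Every element of $R^n_d$ has the form $c\Lambda$ with $\deg c\le s^sd$. If $n>s^{s+1}d$, then two elements of $R^n_d$ that agree away from the top vertex are equal.
\end{proposition}

\begin{proof}
Let $(c_m)$ be a sequence of maps of degree at most $d$. We show by induction on $i$ that, along a subsequence, $c_m=h_ml_m$, where $h_m$ converges in $G^{[n]}$, $l_m$ takes values in $M_i$, and both have degree at most $s^id$. For $i=0$ take $h_m=1$.

Suppose that this holds for $i-1$. Pass to a subsequence along which the coefficients of $l_m$ converge in the compact group $A_i$. The map $M_{i-1}\to A_i$ is open, so convergent sequences lift to convergent sequences. Lifting the coefficients, we obtain a convergent sequence of maps $u_m\in M_{i-1}^{[n]}$ of degree at most $s^{i-1}d$, with $u_m\equiv l_m$ modulo $M_i$. By Lemma \ref{lem:degree}, the factorization $c_m=(h_mu_m)(u_m^{-1}l_m)$ has the required properties.

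For $i=s$ we get $c_m\Lambda\to(\lim h_m)\Lambda$ along a subsequence. This proves the first claim.

Now suppose that $c\Lambda$ and $c'\Lambda$ agree away from the top vertex, where $c,c'$ have degree at most $s^sd$. The top coefficient of $c^{-1}c'$ is trivial, because $\deg(c^{-1}c')\le s^{s+1}d<n$. The other coefficients are words in the values at the other vertices, so they lie in $\Lambda$. Hence the value at the top vertex lies in $\Lambda$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
(i) Elements of $\HK^n(G)$ have degree at most $s$ by Lemma \ref{lem:degree}. Hence $Q^n(X)\subseteq R^n_s$, and $X$ has finite order by Proposition \ref{prop:unique}. Now apply Lemma \ref{lem:basic}(b) and Theorem \ref{thm:ue}.

(ii) After conjugating $\Lambda$, we may assume that $x=\Lambda$. Let $\Gamma$ be $t$-step nilpotent, and let $g$ have degree at most $d\ge1$. The coefficients of the map $\nu\mapsto g(\gamma_0\gamma_1^{\nu_1}\cdots\gamma_m^{\nu_m})$ are the derivatives $D_{\gamma_{i_1}}\cdots D_{\gamma_{i_r}}g(\gamma_0)$ with $i_1<\dots<i_r$. So this map has degree at most $d$.

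Any $c\in\HK^n(\Gamma)$ has degree at most $t$. Thus $g\circ c$ arises from a map of the above form by substituting monomials $\omega^S$ with $|S|\le t$ for the variables $\nu_i$. By Lemma \ref{lem:degree}, $\deg(g\circ c)\le sdt$.

Let $\Gamma$ act on $X^\Gamma$ by $(\gamma y)(\eta)=y(\eta\gamma)$, and let $\Omega$ be the orbit closure of $y=(g(\eta)x)_{\eta\in\Gamma}$. By the previous paragraph, evaluation at any $\eta$ sends $Q^n(\Omega)$ into $R^n_{sdt}$. So $\Omega$ has finite order by Proposition \ref{prop:unique}. It is therefore minimal and uniquely ergodic, and its invariant measure has full support. Since $g(\gamma)x=(\gamma y)(1)$, the image of this measure under evaluation at $1$ has the required properties.
\end{proof}

\part{Proof of the results on homogeneity}

Theorem \ref{thm:hom} rests on a rigidity lemma, which shows that an element near the identity preserves an orbit closure as soon as it moves one point of it into it. The same lemma is used in Section \ref{sec:counter} to exclude transitive nilpotent groups in our example. In Section \ref{sec:cover} we remove the obstructions to homogeneity by passing to an extension over which all the relevant bundles split.

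\section{Orbit closures are homogeneous under a Lie condition}

For $F\colon Y\to\T$, let $\osc F=\sup_{y,y'}\|F(y)-F(y')\|$, where $\|\cdot\|$ is the distance to $0$. The next lemma is a variant of Parry's commutator argument \cite{parry}, with no connectedness assumption.

\begin{lemma}\label{lem:gap}
Let $N$ be a nilpotent topological group acting on a compact space $Y$, and let $\Gamma\le N$ act minimally. Let $g\mapsto F_g\in C(Y,\T)$ be continuous for the uniform metric, with $F_{gh}=F_g\circ h+F_h$. Suppose that $F_\gamma\circ g-F_\gamma$ is constant for all $\gamma\in\Gamma$ and $g\in N$. Then
\[
\{g\in N:F_g\text{ is constant}\}
\]
is an open subgroup of $N$, normalized by $\Gamma$.
\end{lemma}

\begin{proof}
The cocycle identity shows that this set is a subgroup. Together with the hypothesis on $F_\gamma$, it gives
\[
F_{\gamma^{-1}g\gamma}=F_{\gamma^{-1}}\circ g\gamma+F_g\circ\gamma+F_\gamma=F_g\circ\gamma+\text{const}.
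\]
So $\Gamma$ normalizes the subgroup. Moreover, for $h=\gamma^{-1}g\gamma g^{-1}$,
\begin{equation}\label{eq:comm}
F_h\circ g=F_g\circ\gamma-F_g+\text{const}.
\end{equation}

Let $N_1\ge\dots\ge N_{s+1}=\{1\}$ be the lower central series. We show by downward induction on $j$ that $F_g$ is constant whenever $g\in N_j$ and $\osc F_g<2^{j-s}/4$. This is trivial for $j=s+1$.

Let $j\le s$, and let $g$ be as above. Then $h\in N_{j+1}$, and $\osc F_h\le2\osc F_g$ by \eqref{eq:comm}. So $F_h$ is constant, and $F_g\circ\gamma-F_g$ is a constant $\theta(\gamma)$. The map $\theta\colon\Gamma\to\T$ is a homomorphism with $\|\theta(\gamma)\|\le\osc F_g<1/4$, so $\theta=0$. By minimality, $F_g$ is constant.

The case $j=1$ shows that the subgroup contains a neighborhood of the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Let $Y=\O(x)$, which is minimal, and let $Y_i$ be its image in $G/M_i$. We prove by induction on $i$ that there is a neighborhood $V_i$ of $1\in G$ with
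\begin{equation}\label{eq:local}
g\in V_i,\quad gY_i\cap Y_i\ne\emptyset\quad\Longrightarrow\quad gY_i=Y_i.
\end{equation}
For $i=0$ take $V_0=G$.

Let $i\ge1$, and let $N$ be the stabilizer of $Y_{i-1}$ in $G$. This is a closed subgroup containing $\Gamma$ and $G_i$, and it acts on the preimage $Y_i+A_i$ of $Y_{i-1}$. Put $B=\{a\in A_i:Y_i+a=Y_i\}$. The sets $Y_i+a$ are minimal, so any two are equal or disjoint. Hence
\[
f\colon Y_i+A_i\to A_i/B,\qquad f(y+a)=a+B\quad(y\in Y_i),
\]
is well defined, continuous and $\Gamma$-invariant, and $f^{-1}(0)=Y_i$.

For $g\in N$, the function $F_g=f\circ g-f$ is $A_i$-invariant, so it is a function on $Y_{i-1}$. It vanishes for $g\in\Gamma$ and is constant for $g\in G_i$. For each character $\chi$ of $A_i/B$, Lemma \ref{lem:gap} shows that
\[
S_\chi=\{g\in N:\chi\circ F_g\text{ is constant}\}
\]
is an open subgroup of $N$.

We claim that $S=\bigcap_\chi S_\chi$ is open in $N$. If $A_i$ is a Lie group, then finitely many characters generate the dual of $A_i/B$, and the claim follows. If $G/G_i$ is a Lie group, then so is $N/G_i$. Its identity component is then open, and lies in every $S_\chi/G_i$.

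Choose $V_i\subseteq V_{i-1}$ with $V_i\cap N\subseteq S$. If $g\in V_i$ and $gY_i$ meets $Y_i$, then $g\in N$ by induction, so $F_g$ is constant. It vanishes at some point, so $f\circ g=f$ and $gY_i=Y_i$. This proves \eqref{eq:local}.

Let $H$ be the stabilizer of $Y$. For $y\in Y$, \eqref{eq:local} gives $V_sy\cap Y\subseteq Hy$. So the $H$-orbits in $Y$ are open, and therefore also closed. They are $\Gamma$-invariant, so $Y=Hx$ by minimality. Finally, the amenable group $H$ preserves a probability measure on $Y$, and any such measure is the unique $\Gamma$-invariant one.
\end{proof}

\section{Orbit closures that are not homogeneous}\label{sec:counter}

\subsection{Proof of Theorem \ref{thm:counter}(i)}

The dual group $\widehat A$ is not finitely generated. Let $F\le\widehat A$ be a free subgroup with torsion quotient. Then $\widehat A/2F$ is an infinite torsion group, so the annihilator $P\le A$ of $2F$ is an infinite profinite group. In particular, $P$ is an uncountable module over the profinite completion $\widehat\Z$. Let $P_0\le P$ be a countable dense subgroup.

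Let $X=\widehat\Z\times P\times A$, and let $G=X\rtimes(\Z\times P_0)$, with $\Z\times P_0$ discrete, be the group of maps
\[
(a,b,c)\mapsto(a+u,\ b+v,\ c+mb+ab_0+t),
\]
where $(u,v,t)\in X$ and $(m,b_0)\in\Z\times P_0$. Take $\Lambda=\Z\times P_0$ and $G_2=A$. This is a compatible filtration of degree $2$, with $A_2\cong A$.

The maps with $(u,v,t)=(m,b_0,mb_0)$ preserve $c-ab$ and form a group $\Gamma\cong\Z\times P_0$. The $\Gamma$-orbit closure of the origin is $Y=\{c=ab\}$. An element of $G$ that preserves $Y$ must satisfy $ab_0+t=(a+u)v$ for all $a$, as one sees by taking $b=0$. This forces $v=b_0\in P_0$. So the stabilizer of $Y$ is not transitive on $Y$. \qed

\subsection{Proof of Theorem \ref{thm:counter}(ii)}

Let $\mathcal P$ be the set of odd primes, and use Example \ref{ex:parabola} with $K=\T^{\{0\}\cup\mathcal P}$. Fix an irrational real number $\beta$. Define $\alpha\in K$ and $T\in G$ by
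\[
\alpha_0=\beta,\qquad\alpha_p=\frac\beta p+\frac1{p^2},\qquad T(z,w)=(z+\alpha,w+z).
\]
Let $Y$ be the orbit closure of the origin $o$. Then $T^no=(n\alpha,\binom n2\alpha)$. It follows that there is a continuous surjection $r$ from $Y$ to the ring $R=\prod_{p\in\mathcal P}\Z/p\Z$ with $r(T^no)=n$, and that on $Y$
\begin{equation}\label{eq:relations}
pz_p-z_0=\frac{r_p}p,\qquad pw_p-w_0=\frac1p\binom{r_p}2.
\end{equation}

\emph{Step 1: every locally constant function on $Y$ depends only on finitely many of the $r_p$.}
Such a function depends only on the coordinates indexed by $0$ and by the primes dividing some odd squarefree $m$. We restrict attention to these coordinates.

Choose $j$ with $j\equiv m/p\pmod p$ for all $p\mid m$, and put $\theta=\beta+j/m$. Then $m\alpha=\theta\mathbf v$ for the integer vector $\mathbf v=(m,(m/p)_{p\mid m})$. Hence, for integers $n$ and $t$,
\[
T^{n+mt}o=T^no+\Big(t\theta\,\mathbf v,\ \Big(nt+\frac{t(mt-1)}2\Big)\theta\,\mathbf v\Big).
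\]
By Weyl's theorem, for fixed $n$ these points are dense in a coset of a connected torus. So the value of the function at $T^no$ depends only on $n\bmod m$, as required.

Thus $R$ is the space of connected components of $Y$, and every homeomorphism of $Y$ induces one of $R$. Suppose now that $N$ is an $s$-step nilpotent group of homeomorphisms of $Y$ that contains $T$ and is transitive. Let $(N_j)$ be its lower central series.

\emph{Step 2: $N$ acts on $R$ by translations.}
Suppose that $N_{j+1}$ does, and let $g\in N_j$. Then $gTg^{-1}\in N_{j+1}T$ acts as translation by some $a\in R$. As $\Z$ is dense in $R$, the map $g$ acts by $r\mapsto g(0)+ar$. The commutator $[g,[g,\dots,[g,T]]]$ with $s$ copies of $g$ is trivial, and it acts as translation by $(a-1)^s$. Since $R$ is a product of fields, $a=1$.

By downward induction on $j$, we get $r\circ g=r+u(g)$ for a homomorphism $u\colon N\to R$. It is surjective by transitivity.

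\emph{Step 3: an open subgroup.}
Give $N$ the topology of uniform convergence, which is separable. Apply Lemma \ref{lem:gap} with $\Gamma=\langle T\rangle$ and $F_g=z_0\circ g-z_0$. The elements for which this function is constant form an open subgroup $N'$ containing $T$.

Next apply the lemma to $N'$ and $F_g=w_0\circ g-w_0$. Its hypothesis holds because $F_{T^n}=nz_0+\text{const}$. We obtain an open subgroup $N''$, normalized by $T$, whose elements change both $z_0$ and $w_0$ by constants. As $N''$ has countable index in $N$, the group $u(N'')$ is uncountable. The next step contradicts this.

\emph{Step 4: $u(g)_p=0$ for all $g\in N''$ and all odd primes $p>s$.}
Put $V=(z_p,w_p)$ and $J(a,b)=(a,a+b)$, so that $V\circ T=JV+\text{const}$. For $g\in N''$ let $\Phi_g=V\circ g-V$. By \eqref{eq:relations},
\begin{equation}\label{eq:pPhi}
p\Phi_g=\big(0,\ u(g)_p\,r_p/p\big)+\text{const}.
\end{equation}
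So $\Phi_g$ takes finitely many values, and is a function of $r$ by Step 1.

A direct computation gives $\Phi_{T^{-1}gT}=J^{-1}\Phi_g\circ T$. Hence $h=T^{-1}gTg^{-1}\in N''$ satisfies
\[
\Phi_h\circ g=D\Phi_g,\qquad\text{where }D\Phi=J^{-1}\Phi\circ T-\Phi.
\]
By Step 2, on functions of $r$ the operator $D$ commutes with composition by elements of $N$. Iterating $s$ times therefore gives $D^s\Phi_g=0$. The difference operator $\nabla\Phi=\Phi\circ T-\Phi$ equals $JD+(J-1)$. Since $J$ commutes with $D$ and $(J-1)^2=0$, we get $\nabla^{s+1}\Phi_g=0$.

Let $\varphi(n)$ be the second coordinate of $\Phi_g(T^no)-\Phi_g(o)$, and let $\ell\in\Z$ represent $u(g)_p$. By \eqref{eq:pPhi}, the sequence $\varphi_1(n)=\varphi(n)-\ell n/p^2$ takes values in $\frac1p\Z/\Z$. As $p\ge s+1$, it satisfies $\nabla^p\varphi_1=0$. In characteristic $p$, this says that $\varphi_1$ has period $p$.

By Step 1, $\varphi$ has a squarefree period $m$, which we may take divisible by $p$. Then $\varphi(m)=\varphi_1(m)=0$, so $p^2\mid\ell m$. Therefore $p\mid\ell$. \qed

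\section{Systems of finite order have homogeneous extensions}\label{sec:cover}

In this section $\Gamma$ is $\Z^d$ or $\Z^\omega$, and $k\ge1$ is fixed. An \emph{extension} always means a minimal extension of order at most $k$. The construction is in the spirit of Austin's sated extensions \cite{austin} and Shalom's divisible extensions \cite{shalom}.

\subsection{Bundles and translations}

A \emph{cube morphism} is a map $\{0,1\}^n\to\{0,1\}^m$ each of whose coordinates is $0$, $1$, $\omega_i$ or $1-\omega_i$ for some $i$.

\begin{definition}
Let $W$ be a minimal system of order at most $k$, let $K$ be a compact metrizable abelian group, and let $1\le j\le k$. A \emph{$K$-bundle of degree $j$} over $W$ is a compact metrizable space $E$ with a free continuous $K$-action, a quotient map $\pi\colon E\to E/K=W$, and closed sets of \emph{cubes} $C^n(E)\subseteq E^{[n]}$, subject to the following conditions:
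\begin{itemize}
\item cubes are preserved by composition with cube morphisms;
\item $\pi$ maps $C^n(E)$ onto $Q^n(W)$;
\item for a cube $q$ and $a\in K^{[n]}$, the map $q+a$ is a cube if and only if $\deg a\le j$.
\end{itemize}
The bundle \emph{splits} if it has a continuous section that sends cubes to cubes.
\end{definition}

These are the degree $j$ extensions of \cite{acs}. No action of $\Gamma$ on $E$ is assumed. We need three facts from nilspace theory. Here $[q,q']$ denotes the configuration with $q$ and $q'$ on two opposite faces, in any fixed direction.

\begin{enumerate}
\item[(N1)] A bundle is a nilspace. In particular, if $[q_1,q_2]$ and $[q_2,q_3]$ are cubes, then so is $[q_1,q_3]$. See \cite[\S\S3.1, 3.3]{candela}.
\item[(N2)] Let $L\le\T$ be closed and $n\ge1$. There is $\eps>0$ with the following property. Suppose that $\rho\colon Q^n(W)\to L$ is continuous, that $\|\rho\|<\eps$ everywhere, and that $\rho[q_1,q_3]=\rho[q_1,q_2]+\rho[q_2,q_3]$ in every direction. Then $\rho(q)=\partial(f\circ q)$ for some continuous $f\colon W\to L$. See \cite{acs}, \cite[Theorem 4.11]{gmv2}.
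\item[(N3)] For $q,q'\in W^{[n]}$, let $\langle q,q'\rangle_i\in W^{[n+i]}$ take the value $q'(\omega)$ at $(\omega,1,\dots,1)$ and the value $q(\omega)$ at every other $(\omega,\nu)$. Let $\Tran_i(W)$ be the set of homeomorphisms $\alpha$ such that $\langle q,\alpha\circ q\rangle_i$ is a cube for every cube $q$. These sets are closed subgroups of the homeomorphism group of $W$, and they form a filtration of degree $k$ of $\Tran_1(W)$. See \cite{acs}, \cite[\S3.2]{candela}, \cite{gmv2}.
\end{enumerate}

\subsection{Splitting bundles in an extension}

The first step uses the polynomial orbit systems of \cite{cgs}. It is the only place where we need $\Gamma$ to be free abelian.

\begin{lemma}\label{lem:kill}
For every bundle $\pi\colon E\to W$ there are an extension $W'$ of $W$ and a continuous map $\theta\colon W'\to E$, sending cubes to cubes, such that $\pi\circ\theta$ is the factor map.
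\end{lemma}

\begin{proof}
Fix $w\in W$. We first find $p\colon\Gamma\to E$ such that $\pi p(\gamma)=\gamma w$ and $p\circ c$ is a cube for every $c\in\HK^n(\Gamma)$, $n\ge0$. By compactness of $E^\Gamma$, it suffices to do so on a box $B=\gamma_0+\{0,\dots,M\}^m$, for those $c$ with values in $B$.

Divide the coordinates of $\{0,1\}^{mM}$ into $m$ blocks of length $M$. Let $\sigma(\omega)\in B$ be $\gamma_0$ plus the vector of block sums. Then $\omega\mapsto\sigma(\omega)w$ is a cube of $W$. A cube $q$ of $E$ above it is determined by its values at the vertices with $|\omega|\le j$, where $j$ is the degree of $E$. These values can be chosen freely in their fibers, and we choose them to depend only on $\sigma(\omega)$.

By uniqueness, $q$ is then invariant under permutations within blocks. So $q=p\circ\sigma$ for some $p\colon B\to E$. Every $c\in\HK^n(\Gamma)$ with values in $B$ is affine, and hence equals $\sigma\circ\tau$ for a cube morphism $\tau$. Thus $p\circ c=q\circ\tau$ is a cube.

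Let $W'$ be the orbit closure of $p$ under the shift on $E^\Gamma$, and let $\theta$ be evaluation at $0$. Every evaluation map sends $Q^n(W')$ into $C^n(E)$. Two $(k+1)$-cubes of $E$ that agree at all vertices but one have the same image in $W$, and so are equal because $j\le k$. Hence $W'$ has order at most $k$, and it is minimal by Lemma \ref{lem:basic}(b). The map $\pi\circ\theta$ is equivariant by construction.
\end{proof}

A \emph{problem} over $W$ is an open set $U\subseteq(W\times\C^l)^{[n]}$, for some $l$ and $n$. A \emph{solution} on an extension $\kappa\colon W'\to W$ is a continuous map $\psi\colon W'\to\C^l$ with $(\kappa,\psi)\circ q\in U$ for all $q\in Q^n(W')$. Solutions pull back to further extensions. We call $W$ \emph{saturated} if every problem that has a solution on some extension has one on $W$ itself.

\begin{lemma}\label{lem:saturate}
Every minimal system $W^0$ of order at most $k$ has a saturated extension.
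\end{lemma}

\begin{proof}
We build a sequence of extensions $W^0\leftarrow W^1\leftarrow\cdots$. Once $W^m$ is built, fix for all $l,n$ a countable base of $(W^m\times\C^l)^{[n]}$ that is closed under finite unions. Call its members \emph{basic} problems. By a diagonal enumeration, we arrange that each basic problem over each $W^m$ is considered at some step $t\ge m$. If the problem considered at step $t$ has a solution on an extension of $W^t$, let $W^{t+1}$ be such an extension. Otherwise let $W^{t+1}=W^t$.

The inverse limit $W$ is metrizable, minimal and of order at most $k$. Suppose that a problem $U$ over $W$ has a solution $\psi$ on $\kappa\colon W'\to W$. The compact set $\{(\kappa,\psi)\circ q:q\in Q^n(W')\}$ lies in $U$. It therefore lies in a subset of $U$ that is the preimage of a basic problem $U_0$ over some $W^m$.

When $U_0$ was considered at step $t$, it had a solution on an extension of $W^t$, namely on $W'$. So it has a solution on $W^{t+1}$. The pullback of that solution to $W$ solves $U$.
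\end{proof}

\begin{proposition}\label{prop:split}
Every bundle over a saturated system $W$ splits.
\end{proposition}

\begin{proof}
Let $\pi\colon E\to W$ be a $K$-bundle of degree $j$, and put $n=j+1$.

\emph{Case 1: $K$ is a closed subgroup of $\T$.}
Let $\mathcal C$ be the compact set of configurations in $E^{[n]}$ that lie above a cube of $W$. Each of them has the form $q+a$ with $q\in C^n(E)$, and we put $\rho(q+a)=\partial a$. This is well defined. It is continuous because its graph is closed, and it vanishes exactly on cubes.

By Fourier expansion along $K$ and compactness, there is a continuous map $\phi$ from $E$ to the unit sphere of some $\C^l$ with $\phi(\xi+t)=\e(t)\phi(\xi)$ for $t\in K$. For $\delta>0$, the set
\[
\mathcal N=\{(\pi\xi,v):\xi\in E,\ |v-\phi(\xi)|<\delta\}\subseteq W\times\C^l
\]
is open. If $\delta$ is small, then for $(w,v)\in\mathcal N$ there is a unique point $r(w,v)\in\pi^{-1}(w)$ whose image under $\phi$ is nearest to $v$. The map $r$ is continuous.

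Take $\eps$ from (N2), and consider the problem
\[
U=\big\{y\in\mathcal N^{[n]}:\ r\circ y\notin\{\xi\in\mathcal C:\|\rho(\xi)\|\ge\eps\}\big\}.
\]
With $\theta$ as in Lemma \ref{lem:kill}, the map $\phi\circ\theta$ solves $U$ on an extension. So $U$ has a solution $\psi$ on $W$. Then $\sigma(w)=r(w,\psi(w))$ is a continuous section, and $\|\rho(\sigma\circ q)\|<\eps$ for all $q\in Q^n(W)$.

By (N1), the function $q\mapsto\rho(\sigma\circ q)$ is additive in the sense of (N2). Hence it equals $\partial(f\circ q)$ for a continuous $f\colon W\to K$. The section $\sigma-f$ sends $(j+1)$-cubes to cubes. It therefore sends all cubes to cubes, since the condition $\deg a\le j$ can be checked on $(j+1)$-dimensional faces.

\emph{Case 2: $K$ is arbitrary.}
Let $\mathcal G$ be the group of continuous functions $f\colon E\to\T$ that have degree at most $j$ on every cube and satisfy $f(\xi+a)=f(\xi)+\chi(a)$ for some $\chi\in\widehat K$. The homomorphism $\mathcal G\to\widehat K$, $f\mapsto\chi$, is onto, by Case 1 applied to the bundles $E/\ker\chi$. Its kernel $\mathcal G_0$ consists of the continuous functions on $W$ that have degree at most $j$ on every cube.

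The group $\mathcal G_0$ is divisible. Indeed, let $f\in\mathcal G_0$ and $m\in\N$. The set $\{(w,t)\in W\times\T:mt=f(w)\}$ is a $\frac1m\Z/\Z$-bundle of degree $j$, whose cubes are its configurations $(q,t)$ with $q$ a cube and $\deg t\le j$. It splits by Case 1, which gives $f'\in\mathcal G_0$ with $mf'=f$.

Since divisible groups are injective, $\mathcal G\to\widehat K$ has a homomorphic section $\chi\mapsto f_\chi$. By Pontryagin duality, there is a continuous map $F\colon E\to K$ with $\chi\circ F=f_\chi$ for all $\chi$. It satisfies $F(\xi+a)=F(\xi)+a$ and has degree at most $j$ on every cube. So $\pi\xi\mapsto\xi-F(\xi)$ is a splitting.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cover}}

Let $W$ be a saturated extension of the given system. Let $W_m$ and $K_m$ be its factors and groups from Theorem \ref{thm:weak}.

\emph{Step 1: every bundle $E$ of degree $j\le m$ over $W_m$ splits.}
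The pullback of $E$ to $W$ splits by Proposition \ref{prop:split}. This gives a continuous map $\theta\colon W\to E$ over $W_m$ that sends cubes to cubes. Suppose that $w,w'$ have the same image in $W_m$. Then $(\theta w,\dots,\theta w,\theta w')$ is an $(m+1)$-cube that differs from a constant cube at most at one vertex. As $j\le m$, this forces $\theta w=\theta w'$. So $\theta$ descends to a splitting over $W_m$.

\emph{Step 2: for $1\le i<m\le k$, every $\alpha\in\Tran_i(W_{m-1})$ lifts to $\Tran_i(W_m)$.}
We use the translation bundle of \cite{acs}. Let $\pi\colon W_m\to W_{m-1}$ be the projection. Let $E$ be the quotient of
\[
\{(x,x')\in W_m^2:\pi x'=\alpha\pi x\}
\]
by the diagonal action of $K_m$. We let $K_m$ act on $E$ through the second coordinate, and we project $E$ to $W_{m-1}$ through the first. The cubes of $E$ are the images of the pairs $(q,q')$ for which $\langle q,q'\rangle_i$ is a cube of $W_m$.

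We check that $E$ is a bundle of degree $m-i$. Its sets of cubes are clearly closed and preserved by cube morphisms. Let $\bar q$ be a cube of $W_{m-1}$. Lift $\bar q$ to a cube $q$, and lift $\langle\bar q,\alpha\bar q\rangle_i$ to a cube $y$. On the downward closed set of vertices $(\omega,\nu)$ with $\nu\ne(1,\dots,1)$, the cube $\langle q,q\rangle_i$ differs from $y$ by a $K_m$-valued map $b$. By \eqref{eq:fibre}, the coefficients $b_S$ with $S$ in this set vanish when $|S|>m$. Extend $b$ by setting all other coefficients to zero. Then $y+b$ is a cube of the form $\langle q,q'\rangle_i$.

Moreover, by \eqref{eq:fibre}, $\langle q+a,q'+a'\rangle_i$ is a cube exactly when
\begin{equation}\label{eq:arrow}
\deg a\le m\quad\text{and}\quad\deg(a'-a)\le m-i.
\end{equation}
Thus $E$ is a bundle of degree $m-i$ over $W_{m-1}$, and it splits by Step 1.

A continuous section of $E$ is the same as a $K_m$-equivariant homeomorphism $\tilde\alpha$ of $W_m$ above $\alpha$. For a splitting, $\langle q,\tilde\alpha q\rangle_i$ is a cube for some cube $q$ above each $\bar q$. By \eqref{eq:arrow} with $a=a'$, it is then a cube for every such $q$. So $\tilde\alpha\in\Tran_i(W_m)$.

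\emph{Step 3: conclusion.}
Let $G_i=\Tran_i(W)$ and $G=G_1$. By (N3), $G$ is a Polish group with a filtration of degree $k$. The group $\Gamma$ acts through $G$ by the definition of cubes.

By \eqref{eq:fibre}, $K_m\subseteq\Tran_m(W_m)$. By Step 2, each element of $K_m$ therefore lifts to an element of $G_m$. Suppose that $w,w'$ have the same image in $W_{i-1}$. Applying lifts of elements of $K_i,K_{i+1},\dots,K_k$ in turn, we can move $w$ to $w'$. Conversely, $G_i$ preserves the fibers of $W\to W_{i-1}$, as one sees by applying its definition to $0$-cubes. So the orbits of $G_i$ are exactly these fibers.

In particular, $G$ is transitive. By Effros's theorem \cite{effros}, $W\cong G/\Lambda$, where $\Lambda$ is the stabilizer of a point. Each $G_i\Lambda$ is the preimage of a fiber, and so is closed. Hence $W$ is a minimal translational system of degree $k$. \qed

\part*{Appendix}
\appendix

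\section{A lattice with no compatible filtration}

\begin{proposition}
There is a cocompact lattice in a $3$-step nilpotent locally compact Polish group that is compatible with no central series.
\end{proposition}

\begin{proof}
We start from a finite $p$-group that is a product of two core-free subgroups, a phenomenon observed by Gillam \cite{gillam}. Let $P$ be the $3$-step nilpotent group of maps
\[
(y_1,y_2,y_3)\mapsto(y_1+a_1,\ y_2+by_1+a_2,\ y_3+c_1y_1+c_2y_2+a_3)
\]
of $\mathbb F_2^3$. Let $L$ be the stabilizer of the origin. Let $K$ be the subgroup given by $c_1=c_2=0$ and $a_3=b$. Then $K$ is simply transitive, so $P=KL$ and $K\cap L=\{1\}$. The center $Z(P)$ consists of the translations in $y_3$, and it meets both $K$ and $L$ trivially.

Let $G$ be the group of sequences in $P$ with all but finitely many terms in $K$, topologized so that $K^{\N}$ is a compact open subgroup. Then $\Lambda=\bigoplus_{\N}L$ is discrete and $G=K^{\N}\Lambda$.

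Suppose that $(G_i)$ is a compatible central series. We show by downward induction that each $G_i$ is supported on finitely many coordinates, which is absurd for $G_1=G$.

Let $G_{i+1}$ be supported on the first $m$ coordinates. Since $[G,G_i]\le G_{i+1}$, every $g\in G_i$ has $g_n\in Z(P)$ for $n>m$. Hence $g$ has finite support, and the groups $G_i\cap K^{\N}$ and $G_i\cap\Lambda$ are finite. The first is open in $G_i$, so $G_i$ is discrete. The second is cocompact in $G_i$, so $G_i$ is finite. This completes the induction.
\end{proof}

\end{document}
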